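\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\De{\Delta}
\newcommand\Om{\Omega}
\newcommand\la{\lambda}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\wh{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Big $q$-Jacobi symmetric functions]{Big $q$-Jacobi symmetric functions from one summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Olshanski proved that the multivariate big $q$-Jacobi polynomials have limits in the algebra of symmetric functions, that the limits form an orthogonal basis for a unique probability measure on point configurations, and that their norms are given by a product formula. We give a short self-contained proof. It rests on the observation that the univariate polynomials involved fall into $q$-Appell sequences. No interpolation polynomials, hypergeometric series or tabulated norms are needed.
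\end{abstract}

\maketitle

\section{Introduction}

The big $q$-Jacobi symmetric functions, discovered by Olshanski \cite{O17}, form an inhomogeneous orthogonal basis of the algebra $\Sym$ of symmetric functions over $\R$. In this note we derive their existence, their orthogonality and their norms from a single telescoping sum in one variable. Beyond that sum we use only the Jacobi--Trudi and Cauchy--Binet formulas, the Stone--Weierstrass theorem, and standard facts about measures on a compact metric space.

\subsection{The polynomials in one and in $N$ variables}

Fix $q\in(0,1)$. We write $(z;q)_n:=\prod_{0\le i<n}(1-zq^i)$ for $0\le n\le\infty$.

\begin{definition}\label{def:adm}
A quadruple $(\al,\be,\ga,\de)$ is \emph{admissible} if $\al>0>\be$ and

$\bullet$ either $\ga=\bar\de\in\C\setminus\R$,

$\bullet$ or $\ga$ and $\de$ lie in the same open interval between two consecutive points of $\al q^\Z$, or of $\be q^\Z$.
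\end{definition}

This is the parameter range of \cite{O17}; see \S\ref{sect:range} for a point of wording. We fix an admissible quadruple and put
$$
s:=\frac{\ga\de q}{\al\be}<0, \qquad \De:=\{\al^{-1}q^m: m\ge1\}\cup\{\be^{-1}q^m: m\ge1\}.
$$
For every $N\in\Z$, consider the weight
\begin{equation}\label{eq:W}
W_N(x):=|x|\,\frac{(\al x;q)_\infty(\be x;q)_\infty}{(\ga q^{1-N}x;q)_\infty(\de q^{1-N}x;q)_\infty}, \qquad x\in\De.
\end{equation}
The numerator is positive because $\al x\le q$ and $\be x\le q$. The denominator is a product of factors $(1-\ga y)(1-\de y)$ with $y\in\al^{-1}q^\Z\cup\be^{-1}q^\Z$, and these are positive by admissibility. Moreover, $W_N(x)\sim|x|$ as $x\to0$. Thus $W_N$ is positive and summable on the bounded infinite set $\De$.

Let $\varphi_{n,N}(x)$, $n=0,1,2,\dots$, be the monic orthogonal polynomials for $W_N$. These are the big $q$-Jacobi polynomials, and we assume nothing about them beyond this definition. For a partition $\la$ of length $\ell(\la)\le N$, put
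\begin{equation}\label{eq:multi}
\varphi_{\la\mid N}(x_1,\dots,x_N):=\frac{\det[\varphi_{\la_i+N-i,\,N}(x_j)]_{i,j=1}^N}{V(x_1,\dots,x_N)}, \qquad V:=\prod_{i<j}(x_i-x_j).
\end{equation}

\subsection{Result}

Let $\Om$ be the space of all subsets of $\De$, and let $S_\la$ denote the Schur functions. We prove the main theorem of \cite{O17} (Theorem 4.1 there), including the existence of the functions to which it refers. The detailed statements are Theorems \ref{thm:limit} and \ref{thm:main} below. In brief:

\medskip

\noindent\textbf{Theorem} (Olshanski). \emph{As $N\to\infty$, the polynomials $\varphi_{\la\mid N}$ converge to symmetric functions $\Phi_\la=S_\la+\text{\rm lower degree terms}$. There is exactly one probability measure $M$ on $\Om$ for which $\{\Phi_\la\}$ is an orthogonal basis of $L^2(\Om,M)$. The squared norms are given by the product \eqref{eq:norm}.}

\subsection{Idea of the proof}

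The $i$th row of the determinant \eqref{eq:multi} involves $\varphi_{N+k,N}$ with $k=\la_i-i$. So we have to follow $\varphi_{n,N}$ along a diagonal $n-N=k$, where the degree and the weight change together. The $q$-derivative
$$
(Df)(x):=\frac{f(x)-f(qx)}{x}
$$
moves along exactly these diagonals, and acts on them as it does on monomials:
$$
D\varphi_{n,N}=(1-q^n)\varphi_{n-1,N-1}, \qquad Dx^n=(1-q^n)x^{n-1}.
$$
In other words, each diagonal is a $q$-Appell sequence. Hence, along a diagonal, the coefficient of $x^{n-r}$ is a constant times $(q;q)_n/(q;q)_{n-r}$. This ratio tends to $1$, so the coefficients converge, and we never have to compute them. The convergence of $\varphi_{\la\mid N}$ then follows from the Jacobi--Trudi formula. Descending the same diagonals to degree $0$ gives the norms.

\subsection{Connection with earlier work}

The proof in \cite{O17} starts from the ${}_3\phi_2$ formula for $\varphi_{n,N}$. It expands $\varphi_{\la\mid N}$ in Knop--Okounkov--Sahi interpolation polynomials, expands those in Schur polynomials, and reads the dependence on $N$ from the two explicit sets of coefficients. The univariate norms are quoted from the literature. Interpolation polynomials also underlie the later treatments: Cuenca and Olshanski \cite{CO} obtain $\Phi_\la$ as a degeneration of $q$-Racah symmetric functions, and Olshanski \cite{O21} extends the two-step expansion to general Macdonald parameters $(q,t)$, starting from Koornwinder polynomials. In the proof below, both expansions, the ${}_3\phi_2$ formula and the quoted norms are replaced by Proposition \ref{prop:parts} and its direct consequences.

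The separate tools are known. The shift relations and recurrence coefficients of the big $q$-Jacobi polynomials are listed in \cite[\S14.5]{KLS}. Deriving them and the norms by summation by parts is a classical method; see Koornwinder \cite{K}. The closest earlier use of this idea is by Gorin and Olshanski \cite[Theorem 4.7 and Lemma 4.9]{GO}, who apply the backward shift relation to prove that their $N$-particle measures form a coherent system. Jacobi--Trudi formulas for ratios such as \eqref{eq:multi} were given by Sergeev and Veselov \cite{SV} and, in the form that we use, by Harnad and Lee \cite[\S2.2]{HL}. The final passage to the limit in the orthogonality relations follows \cite[\S4]{O17}. Our contribution is the observation that the $q$-Appell property alone forces the limits $\Phi_\la$ to exist, and the proof that results from it.

\section{Big $q$-Jacobi polynomials}\label{sect:one}

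\subsection{Notation}

For $c\in\ga q^\Z$, $d\in\de q^\Z$ and a polynomial $f$, put
$$
w_{c,d}(x):=\frac{(\al x;q)_\infty(\be x;q)_\infty}{(cx;q)_\infty(dx;q)_\infty}, \qquad
L_{c,d}(f):=\sum_{x\in\De}|x|\,w_{c,d}(x)f(x).
$$
The function $w_{c,d}$ may be complex. It is finite on $\De$ and continuous at $0$, so the series converges absolutely. When $(c,d)=(\ga q^{1-N},\de q^{1-N})$ we write $L_N$ for $L_{c,d}$. This is summation against $W_N$, and in this case $L_{cq,dq}=L_{N-1}$. Set
$$
h_{n,N}:=L_N(\varphi_{n,N}^2)=L_N(x^n\varphi_{n,N})>0.
$$

Let $P(x):=(1-\al x/q)(1-\be x/q)$ and $Q(x):=(1-cx)(1-dx)$. From $(z;q)_\infty=(1-z)(zq;q)_\infty$ we get
\begin{equation}\label{eq:pearson}
w_{cq,dq}(x)=Q(x)\,w_{c,d}(x)=P(qx)\,w_{c,d}(qx).
\end{equation}
Finally, define an operator $R$, depending on $(c,d)$, by
$$
(Rg)(x):=\frac{Q(x)g(x)-P(x)g(x/q)}{x}.
$$
It maps polynomials to polynomials because $P(0)=Q(0)$, and it raises the degree by at most one.

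\subsection{Summation by parts}

\begin{proposition}\label{prop:parts}
For all polynomials $f$ and $g$,
\begin{equation}\label{eq:parts}
L_{cq,dq}(g\cdot Df)=L_{c,d}(f\cdot Rg).
\end{equation}
\end{proposition}

\begin{proof}
Put $G(x):=P(x)w_{c,d}(x)f(x)g(x/q)$. By \eqref{eq:pearson}, the left-hand side minus the right-hand side equals
$$
\sum_{x\in\De}\sgn(x)\bigl(G(x)-G(qx)\bigr)=\bigl(G(q/\al)-G(0)\bigr)-\bigl(G(q/\be)-G(0)\bigr).
$$
This is zero because $P(q/\al)=P(q/\be)=0$.
\end{proof}

\subsection{The $q$-Appell property}

\begin{proposition}\label{prop:lower}
For $n\ge1$ and $N\in\Z$,
\begin{align}
D\varphi_{n,N}&=(1-q^n)\,\varphi_{n-1,N-1}, \label{eq:lower}\\
h_{n,N}&=\frac{(1-q^n)\,q^{n+1}}{-\al\be\,(1-sq^{n+2-2N})}\,h_{n-1,N-1}. \label{eq:hstep}
\end{align}
\end{proposition}

\begin{proof}
In \eqref{eq:parts} take $(c,d)=(\ga q^{1-N},\de q^{1-N})$ and $f=\varphi_{n,N}$. If $\deg g<n-1$, then $\deg Rg<n$ and the right-hand side vanishes. So $D\varphi_{n,N}=(1-q^n)x^{n-1}+\cdots$ is $L_{N-1}$-orthogonal to all polynomials of lower degree. This proves \eqref{eq:lower}.

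Now take $g=x^{n-1}$. Then $Rg=\kappa x^n+\cdots$, where
\begin{equation}\label{eq:kappa}
\kappa=cd-\al\be q^{-n-1}=-\al\be q^{-n-1}(1-sq^{n+2-2N})>0.
\end{equation}
So \eqref{eq:parts} reads $(1-q^n)h_{n-1,N-1}=\kappa h_{n,N}$, which is \eqref{eq:hstep}.
\end{proof}

For $k\in\Z$ and $r\ge0$, put $a_{k,r}:=\varphi_{r,\,r-k}(0)/(q;q)_r$. These numbers are real, and $a_{k,0}=1$.

\begin{corollary}\label{cor:appell}
If $n-N=k$, then
\begin{equation}\label{eq:appell}
\varphi_{n,N}(x)=\sum_{r=0}^n\frac{(q;q)_n}{(q;q)_{n-r}}\,a_{k,r}\,x^{n-r}.
\end{equation}
\end{corollary}

\begin{proof}
The coefficient of $x^m$ in a polynomial $f$ is $(D^mf)(0)/(q;q)_m$. By \eqref{eq:lower}, we have $D^{n-r}\varphi_{n,N}=\frac{(q;q)_n}{(q;q)_r}\,\varphi_{r,\,r-k}$.
\end{proof}

\subsection{Ratios of consecutive norms}

For $k\in\Z$, put
\begin{gather}
\Pi_k:=\Bigl(1-\frac{\ga q^{k+1}}\al\Bigr)\Bigl(1-\frac{\ga q^{k+1}}\be\Bigr)\Bigl(1-\frac{\de q^{k+1}}\al\Bigr)\Bigl(1-\frac{\de q^{k+1}}\be\Bigr), \notag\\
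b_k:=\frac{sq^{2k+2}}{\al\be}\cdot\frac{\Pi_k}{(1-sq^{2k})(1-sq^{2k+1})^2(1-sq^{2k+2})}. \label{eq:b}
\end{gather}
Admissibility gives $\Pi_k>0$. Since $s<0$ and $\al\be<0$, we also have $b_k>0$.

\begin{proposition}\label{prop:ratio}
For every $k\in\Z$, the ratio $h_{N+k,N}/h_{N+k-1,N}$ tends to $b_k$ as $N\to\infty$.
\end{proposition}

\begin{proof}
(a) Let $n=N+k\ge1$. Iterating \eqref{eq:hstep} down to degree $0$ gives
$$
h_{n,N}=h_{0,-k}\prod_{m=1}^n\frac{(1-q^m)\,q^{m+1}}{-\al\be\,(1-sq^{2k+2-m})}.
$$
The same formula with $(n-1,k-1)$ in place of $(n,k)$ gives $h_{n-1,N}$. The quotient telescopes:
\begin{equation}\label{eq:ratio}
\frac{h_{n,N}}{h_{n-1,N}}=\frac{h_{0,-k}}{h_{0,1-k}}\cdot\frac{(1-q^n)(q^{n+1}-sq^{2k+2})}{-\al\be\,(1-sq^{2k})(1-sq^{2k+1})}.
\end{equation}

(b) To find the first factor, take $f=g=1$ in \eqref{eq:parts}. It says that $L_{c,d}$ annihilates the linear polynomial
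$$
c\cdot R1=(\al\be q^{-2}-cd)(1-cx)-(c-\al/q)(c-\be/q).
$$
Since $L_{c,d}(1-cx)=L_{cq,d}(1)$ and $cd>0>\al\be$, we obtain
$$
L_{cq,d}(1)=\frac{(1-cq/\al)(1-cq/\be)}{1-cdq^2/(\al\be)}\,L_{c,d}(1).
$$
By symmetry, the same rule governs the shift of $d$. Starting from $(c,d)=(\ga q^k,\de q^k)$, shift first $c$ and then $d$. The result is
$$
\frac{h_{0,-k}}{h_{0,1-k}}=\frac{L_{cq,dq}(1)}{L_{c,d}(1)}=\frac{\Pi_k}{(1-sq^{2k+1})(1-sq^{2k+2})}.
$$
Substitute this in \eqref{eq:ratio} and let $n\to\infty$.
\end{proof}

\section{The symmetric functions $\Phi_\la$}

\subsection{Convergence in $\Sym$}

Let $\Sym_{\le m}$ be the finite-dimensional space of symmetric functions of degree at most $m$. If $N\ge m$, every symmetric polynomial of degree at most $m$ in $N$ variables equals $F(x_1,\dots,x_N,0,0,\dots)$ for a unique $F\in\Sym_{\le m}$, which we call its \emph{lift}. As in \cite[Definition 2.4]{O17}, a sequence of such polynomials with $N\to\infty$ is said to \emph{converge} if the lifts converge in $\Sym_{\le m}$.

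Let $H_r\in\Sym$ be the complete homogeneous symmetric functions, with $H_0=1$ and $H_r=0$ for $r<0$. The Jacobi--Trudi formula \cite[Ch.~I, (3.4)]{M} states that $S_\la=\det[H_{\la_i-i+j}]$, where the determinant has any order at least $\ell(\la)$. It follows that for all integers $m_1,\dots,m_N\ge0$,
\begin{equation}\label{eq:JT}
\frac{\det[x_j^{m_i}]_{i,j=1}^N}{V(x_1,\dots,x_N)}=\det\bigl[H_{m_i-N+j}(x_1,\dots,x_N)\bigr]_{i,j=1}^N.
\end{equation}
Indeed, for $m_1>\dots>m_N$ this is the formula just quoted, and both sides are alternating in $m_1,\dots,m_N$.

\subsection{Existence of the limit}

\begin{theorem}\label{thm:limit}
For every partition $\la$, the limit $\Phi_\la:=\lim_{N\to\infty}\varphi_{\la\mid N}$ exists, and
\begin{equation}\label{eq:Phi}
\Phi_\la=\det\Bigl[\,\sum_{r\ge0}a_{\la_i-i,\,r}\,H_{\la_i-i+j-r}\Bigr]_{i,j=1}^{\ell(\la)}=S_\la+\text{\rm lower degree terms}.
\end{equation}
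In particular, $\Phi_\varnothing=1$ and $\{\Phi_\la\}$ is a basis of\/ $\Sym$.
\end{theorem}

This limit is the definition of $\Phi_\la(\,\cdot\,;q,\al,\be,\ga,\de)$ in \cite[Theorem 3.4(i)]{O17}, so the functions are the same as there.

\begin{proof}
Let $N\ge|\la|$ and $n_i:=\la_i+N-i$. Expand each row of \eqref{eq:multi} by \eqref{eq:appell} and apply \eqref{eq:JT}. Since determinants are linear in each row, $\varphi_{\la\mid N}$ is the value at $(x_1,\dots,x_N)$ of the $N\times N$ determinant with entries
\begin{equation}\label{eq:entry}
\sum_{r=0}^{\la_i-i+j}\frac{(q;q)_{n_i}}{(q;q)_{n_i-r}}\,a_{\la_i-i,\,r}\,H_{\la_i-i+j-r}.
\end{equation}
For $i>\ell(\la)$, this entry is $0$ if $j<i$ and $1$ if $j=i$. So the determinant equals its upper left minor of the fixed order $\ell(\la)$. Call this minor $F_{\la,N}\in\Sym$.

The entry \eqref{eq:entry} is $H_{\la_i-i+j}$ plus terms of lower degree. Hence $F_{\la,N}$ is $S_\la$ plus terms of lower degree, and it is the lift of $\varphi_{\la\mid N}$. It depends on $N$ only through the ratios $(q;q)_{n_i}/(q;q)_{n_i-r}$, each of which tends to $1$. This gives \eqref{eq:Phi}.
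\end{proof}

\section{The orthogonality measure and the norms}

\subsection{Symmetric functions as functions on $\Om$}\label{sect:Omega}

With the product topology, $\Om=\{0,1\}^\De$ is compact and metrizable. Since $\sum_{x\in\De}|x|<\infty$, the power sums $p_r(X):=\sum_{x\in X}x^r$, $r\ge1$, converge uniformly in $X\in\Om$ and are therefore continuous. This defines an algebra homomorphism $\Sym\to C(\Om)$. At a finite configuration $\{x_1,\dots,x_N\}$ it is evaluation at $(x_1,\dots,x_N,0,0,\dots)$.

The numbers $p_r(X)$ are the Taylor coefficients at $u=0$ of the meromorphic function $\sum_{x\in X}x/(1-ux)$, whose poles determine $X$. Thus $\Sym$ separates the points of $\Om$. By the Stone--Weierstrass theorem, its image is dense in $C(\Om)$.

\subsection{The main theorem}

For a partition $\la$, write
$$
(z;q)_\la:=\prod_{(i,j)\in\la}(1-zq^{j-i}), \qquad \wh\la:=(2\la_1,2\la_1,2\la_2,2\la_2,\dots).
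$$

\begin{theorem}\label{thm:main}
Let $0<q<1$ and let $(\al,\be,\ga,\de)$ be admissible.

{\rm(i)} There is exactly one Borel probability measure $M$ on $\Om$ for which $\{\Phi_\la\}$ is an orthogonal basis of $L^2(\Om,M)$.

{\rm(ii)} For this measure, $\Vert\Phi_\la\Vert^2=\prod_{(i,j)\in\la}b_{j-i}>0$. Explicitly,
\begin{equation}\label{eq:norm}
\begin{aligned}
\Vert\Phi_\la\Vert^2={}&q^{\sum_i\la_i(\la_i+3-2i)}\,(-s)^{|\la|}(-\al\be)^{-|\la|}\\
&\times\frac{(\ga q/\al;q)_\la\,(\ga q/\be;q)_\la\,(\de q/\al;q)_\la\,(\de q/\be;q)_\la}{(sq;q)_{\wh\la}}.
\end{aligned}
\end{equation}
In particular, the homomorphism $\Sym\to C(\Om)$ is injective.
\end{theorem}

\begin{proof}
(a) Let $M_N$ be the measure on $\Om$ that is carried by the $N$-point configurations and gives $\{x_1,\dots,x_N\}$ the mass
$$
\frac{V(x_1,\dots,x_N)^2\,W_N(x_1)\cdots W_N(x_N)}{h_{0,N}\,h_{1,N}\cdots h_{N-1,N}}.
$$
Let $N\ge|\la|,|\mu|$. By \eqref{eq:multi} and the Cauchy--Binet formula, in which all sums converge absolutely,
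$$
\int_\Om F_{\la,N}F_{\mu,N}\,dM_N=\frac{\det\bigl[L_N(\varphi_{\la_i+N-i,\,N}\;\varphi_{\mu_j+N-j,\,N})\bigr]_{i,j=1}^N}{h_{0,N}\,h_{1,N}\cdots h_{N-1,N}}.
$$
If $\la\ne\mu$, the matrix has a zero row and the integral vanishes. If $\la=\mu$, the matrix is diagonal and the integral equals
\begin{equation}\label{eq:boxes}
\prod_{i=1}^N\frac{h_{\la_i+N-i,\,N}}{h_{N-i,\,N}}=\prod_{(i,j)\in\la}\frac{h_{N+j-i,\,N}}{h_{N+j-i-1,\,N}}.
\end{equation}
The case $\la=\mu=\varnothing$ shows that $M_N$ is a probability measure.

(b) Since $\Om$ is compact and metrizable, a subsequence of $(M_N)$ converges weakly to a probability measure $M$. The convergence $F_{\la,N}\to\Phi_\la$ takes place in a finite-dimensional space, so it is uniform on $\Om$. We may therefore pass to the limit in (a) along the subsequence. Applying Proposition \ref{prop:ratio} to each box in \eqref{eq:boxes}, we get
$$
\int_\Om\Phi_\la\Phi_\mu\,dM=0\quad(\la\ne\mu), \qquad \int_\Om\Phi_\la^2\,dM=\prod_{(i,j)\in\la}b_{j-i}>0.
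$$

(c) By \S\ref{sect:Omega}, the span of the $\Phi_\la$ is dense in $C(\Om)$, and hence in $L^2(\Om,M)$. So they form an orthogonal basis. Any probability measure that makes them orthogonal gives integral $1$ to $\Phi_\varnothing=1$ and integral $0$ to every other $\Phi_\la$. It then agrees with $M$ on a dense subspace of $C(\Om)$, and so equals $M$.

(d) It remains to multiply the expressions \eqref{eq:b} over the boxes of $\la$, with $k=j-i$. The factors $s/(\al\be)$ give $(-s)^{|\la|}(-\al\be)^{-|\la|}$. The exponents $2k+2$ in row $i$ add up to $\la_i(\la_i+3-2i)$. The factors $\Pi_k$ give the numerator of the fraction in \eqref{eq:norm}. Finally, a box of $\la$ with content $j-i=k$ corresponds to a $2\times2$ block of $\wh\la$ with contents $2k-1,2k,2k,2k+1$, so the denominators multiply to $(sq;q)_{\wh\la}$.
\end{proof}

By uniqueness, every weak limit point of $(M_N)$ equals $M$. So the whole sequence converges to $M$, as in \cite{O17}.

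\section{Concluding remarks}

\subsection{The range of the parameters}\label{sect:range}

For real $\ga,\de$, the sequence of division points displayed in \cite[Definition 3.1]{O17} consists of $0$ and the points $\al q^{-m}$, $\be q^{-m}$ with $m\ge1$. The text after that definition, and the proof, rely on the pair $(\ga q^{1-N},\de q^{1-N})$ satisfying the same condition for every $N\ge1$. This amounts to Definition \ref{def:adm}.

No valid case is lost by this reading. For real nonzero $\ga,\de$ of the same sign, the right-hand side of \eqref{eq:norm} is $\prod_{(i,j)\in\la} b_{j-i}$. Taking for $\la$ single rows and single columns, we see that it is positive for all $\la$ if and only if $\Pi_k>0$ for all $k\in\Z$. This is equivalent to Definition \ref{def:adm}. For example, $\ga=\de=\al$ has to be excluded, since \eqref{eq:norm} would then vanish at $\la=(1,1)$.

\subsection{Computing the coefficients}

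The proof did not need the values of $a_{k,r}$, but they are easy to find. Taking $g=\varphi_{n-1,N-1}$ and $\deg f<n$ in \eqref{eq:parts} shows that $R\varphi_{n-1,N-1}=\kappa\,\varphi_{n,N}$, with $\kappa$ as in \eqref{eq:kappa}. Put $(n,N)=(r,r-k)$ and compare constant terms, using \eqref{eq:appell}. For $r\ge1$ this gives
\begin{multline*}
(1-q^r)\bigl(\ga\de q^{2k+3-2r}-\al\be q^{-r}\bigr)\,a_{k,r}\\
=\bigl(\al+\be-(\ga+\de)q^{k+2-r}\bigr)\,a_{k,r-1}-a_{k,r-2},
\end{multline*}
where $a_{k,0}=1$ and $a_{k,-1}=0$. Together with \eqref{eq:Phi}, this computes $\Phi_\la$ without a limit transition.

\subsection{Scope}

The paper \cite{O17} also contains results that are separate from its main theorem, such as the theory of interpolation symmetric functions, the expansion of $\Phi_\la$ in them, and the concentration of $M$ on infinite configurations. We neither use nor reprove these. Our argument relies on determinants, so it does not cover the case $t\ne q$ treated in \cite{O21}.

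\end{document}
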